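# Dvoretzky's theorem for operator subspaces of non-commutative $L_p$

Claude

*Autonomous unpublished manuscript*

Two theorems on Euclidean structure lie at the root of the local theory of Banach spaces. John's theorem compares an $n$-dimensional space with $\ell_2^n$, and Dvoretzky's theorem finds in it a large subspace which is almost isometric to a Hilbert space. Pisier [P1] carried the first one over to operator spaces by proving $d_{cb}(E,OH_n)\le\sqrt n$. This paper is about the second one.

Here $OH$ cannot be the only model, since every subspace of a row space is a row space. The natural models are the *homogeneous Hilbertian* operator spaces, those which are isometric to a Hilbert space and on which every operator satisfies $\|u\|_{cb}=\|u\|$. We prove that every $n$-dimensional subspace of a non-commutative $L_p$-space, $1\le p<\infty$, has a $k$-dimensional subspace which is $(1+\varepsilon)$-*completely* isomorphic to such a model. The dimension $k$ is a power of $n$ if $p\ge2$, and at least $\exp(c(\log n)^{c})$ if $p<2$. This covers all subspaces of duals of $C^*$-algebras. For $p=\infty$ the statement fails as badly as the bound of [P1] allows.

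The closest earlier result is Pisier's Dvoretzky theorem [P2]. It holds for all operator spaces, but the size $N$ of the matrix coefficients must be fixed before the subspace is chosen. Oikhberg and Ricard [OR] constructed Hilbertian operator spaces with no infinite dimensional homogeneous subspace, even up to complete isomorphism. Inside $L_p$, the papers [JO, JX, Hu] study infinite dimensional subspaces up to complete isomorphism, and Harcharras [Ha] constructs large homogeneous spans of characters for even $p$. Junge's Fubini theorem for ultraproducts [J] is a qualitative relative of our Corollary 7. I know of no earlier dimension estimate, uniform in $N$, for general subspaces of $L_p$.

As in Milman's proof [M], our subspace is spanned by independent Gaussian vectors. The difficulty is that the coefficients range over spaces of unbounded dimension and may depend on these vectors. In fact Milman's estimate is false in this setting (Example 2). We show that only a controlled number of joint moments of the coefficients matter, and we take a net in the set of moments.

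We refer to [P3, PX] for non-commutative $L_p$-spaces. By Haagerup's reduction theorem [HJX], a finite dimensional subspace of any $L_p(M)$ lies completely isometrically in the closure of an increasing union of spaces $L_p(M_i)$ with $M_i$ finite. So, up to an arbitrarily small perturbation, we may work with finite traces and bounded elements. An *algebra* will be a von Neumann algebra with a faithful normal finite trace $\tau$, not necessarily normalized. Tensor products carry the product trace.

Throughout, $1\le p<\infty$, $0<\varepsilon<1$ and $k\ge2$. We let $h$ be the smallest even integer greater than $\max(p,2)$. The letters $c,C$ denote positive constants which depend only on $p,\varepsilon$ and may change at each occurrence. For $k$-tuples $a$ in $L_p(A)$ and $y$ in $L_p(M)$ we write
$$a\cdot y=\sum_1^k a_l\otimes y_l,\qquad [a]=\max_l\|a_l\|_p .$$
We call $a$ a *coefficient tuple* if $A$ is finite dimensional. If $u$ is a map between subspaces of $L_p$-spaces and $y$ is a basis of its domain, then $\|u\|_{cb}$ is the least $\lambda$ such that $\|a\cdot u(y)\|_p\le\lambda\|a\cdot y\|_p$ for all coefficient tuples [P3, Lemma 1.7].

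For a finite family $x=(x_i)$ in an algebra put $x^R=(\sum x_ix_i^*)^{1/2}$, $x^C=(\sum x_i^*x_i)^{1/2}$ and
$$K(t,x)=\inf\{\|x'^R\|_p+t\|x''^C\|_p\ :\ x=x'+x''\}.$$
Let $y=\sum g_ix_i$, with $g_i$ independent standard complex Gaussian variables, so that $\mathbb Eyy^*=(x^R)^2$ and $\mathbb Ey^*y=(x^C)^2$. The non-commutative Khintchine inequalities [LP, PX] state that for $2\le j<\infty$
$$\max(\|x^R\|_j,\|x^C\|_j)\le(\mathbb E\|y\|_j^j)^{1/j}\le C\sqrt j\,\max(\|x^R\|_j,\|x^C\|_j),\tag{1}$$
and that for $p<2$
$$K(1,x)\le C(\mathbb E\|y\|_p^p)^{1/p}.\tag{2}$$
We also use Gaussian concentration [P4]: a seminorm $F$ with $F(\xi)\le\ell|\xi|$, where $|\xi|$ is the Euclidean norm, satisfies
$$\mathbb P\{|F(g)-\mathbb EF(g)|>t\}\le2\exp(-t^2/2\ell^2).\tag{3}$$

Our first step replaces an arbitrary tuple by a bounded one.

**Proposition 1.** *There is $\Gamma\le k^C$ with the following property. Let $a$ be a $k$-tuple in an algebra $A$ with $[a]\le1$. Then there are an algebra $A'$ with $\tau(1)=1$, finite dimensional if $A$ is, and a $k$-tuple $a'$ in $A'$ with $\|a'_l\|_\infty\le\Gamma$, such that for every algebra $M$ and every $k$-tuple $y$ in $L_p(M)$*
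$$\big|\,\|a'\cdot y\|_p-\|a\cdot y\|_p\big|\le\varepsilon\|a\cdot y\|_p+\varepsilon[y]/k.\tag{4}$$

**Proof.** We may assume $a\ne0$. Let $\rho=(\sum a_l^*a_l+a_la_l^*)^{1/2}$, so that $\|\rho\|_p\le2k$, and let $e_u=1_{[2^u,2^{u+1})}(\rho)$ for $u\in\mathbb Z$. Each $a_l$ is supported on both sides by $\sum e_u$, and $\|a_le_u\|_\infty,\|e_ua_l\|_\infty\le2^{u+1}$. Hence for $d\ge0$
$$\Big\|\sum_ue_ua_le_{u-d}\Big\|_p^p\le\sum_u\tau(e_u)2^{(u-d+1)p}\le(2^{1-d}\,2k)^p,$$
and the diagonals on the other side satisfy the same bound. Put $B=\lceil\log_2(8k^3/\varepsilon)\rceil$, $b_l=\sum_{|u-w|\le B}e_ua_le_w$ and $z=b\cdot y$. Then $\|a_l-b_l\|_p\le8k2^{-B}$, so $\|a\cdot y-z\|_p\le\varepsilon[y]/k$.

The element $z$ is tridiagonal with respect to the projections $f_j=\sum_{jB\le u<(j+1)B}e_u$. Let $W=\lceil2\varepsilon^{-p}\rceil$ and $P_j=f_j+\dots+f_{j+W-1}$. For a residue $s$ modulo $W$ put $z_s=\sum_{j\equiv s}P_jzP_j$. Then $\|z_s\|_p\le\|z\|_p$ and
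$$\|z-z_s\|_p^p=\sum_{j\equiv s}\big(\|f_jzf_{j-1}\|_p^p+\|f_{j-1}zf_j\|_p^p\big).$$
Taking a block diagonal is contractive, so the sum over $s$ of the right side is at most $2\|z\|_p^p$. By Minkowski's inequality in the variable $s$,
$$(1-\varepsilon)\|z\|_p\le\Big(W^{-1}\sum_j\|P_jzP_j\|_p^p\Big)^{1/p}\le\|z\|_p.$$

Let $A'=\bigoplus_jP_jAP_j$, with the trace $W^{-1}2^{jBp}\tau$ on the $j$-th summand, and let $a_l'=\bigoplus_j2^{-jB}P_jb_lP_j$. The middle term above is $\|a'\cdot y\|_p$, which gives (4). We have $\|a'_l\|_\infty\le(2B+1)2^{WB}$, and the total trace of $A'$ is at most $W^{-1}\sum_j\tau(P_j\rho^p)\le(2k)^p$. Normalizing the trace and rescaling $a'$, we may take $\Gamma=2k(2B+1)2^{WB}$. ∎

Next we recover the $L_p$-norm from moments. Let $z$ and $D\ge0$ belong to an algebra, with $\|D\|_p\le4$, and let $Q_s=1_{[0,s]}(D)$. For $j\ge h$ we define the *truncated moments* of $z$ relative to $D$ by
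$$m_j(z)=\int_0^\infty\|Q_szQ_s\|_j^j\,s^{p-j-1}ds.$$
Thus $m_j^{1/j}$ is a seminorm, possibly infinite. Moreover $m_j(z)=\int t^jd\mu(t)$, where $\mu$ is the measure on $(0,\infty)$ given by
$$\nu(t):=\mu((t,\infty))=\int_0^\infty n(ts,Q_szQ_s)\,s^{p-1}ds,\qquad n(t,z)=\tau(1_{(t,\infty)}(|z|)).$$
Since $z-Q_szQ_s=(1-Q_s)z+Q_sz(1-Q_s)$, we have
$$n(t,z)-2\tau(1-Q_s)\le n(t,Q_szQ_s)\le n(t,z).$$
Integration gives
$$t^{-p}\|z\|_p^p-2\cdot4^p\le p\,\nu(t)\le t^{-p}\|z\|_p^p.\tag{5}$$
Splitting $\int t^jd\mu$ at any $\Lambda>0$, we deduce
$$m_j(z)\le C\Lambda^{j-p}\|z\|_p^p+\Lambda^{-j}m_{2j}(z).\tag{6}$$

**Proposition 2.** *Let $\kappa\ge1$. There are an even integer $r$ with $2h\le r\le C\kappa^{2h+2}$, and numbers $\gamma_j$ ($j$ even, $h\le j\le r$) with $|\gamma_j|\le C3^r$, such that for all $z,D$ as above with $m_h(z)$ and $m_r(z)$ finite*
$$\Big|\,\|z\|_p^p-\sum_j\gamma_jm_j(z)\Big|\le\varepsilon\Big(1+\frac{m_h(z)}{(\kappa\sqrt h)^h}+\frac{m_r(z)}{(\kappa\sqrt r)^r}\Big).\tag{7}$$

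**Proof.** Define $\lambda$ by $2(4\lambda)^p=\varepsilon$, and put
$$f(t)=p(h-p)h^{-1}\lambda^p\min(1/\lambda,1/|t|)^h.$$
We have $\int\min(t/\lambda,1)^hd\mu=h\lambda^{-h}\int_0^\lambda t^{h-1}\nu(t)dt$, so (5) gives
$$\Big|\,\|z\|_p^p-\int t^hf(t)\,d\mu(t)\Big|\le\varepsilon.$$

The function $f$ is even, bounded by $C$ and $C$-Lipschitz. Let $r\ge 2h$ be even and let $\Delta=\kappa\sqrt r$. By Jackson's theorem there is an even polynomial $P$ of degree at most $r-h$ with $|f-P|\le C\kappa/\sqrt r$ on $[-6\Delta,6\Delta]$. We take for $r$ a large constant times $\kappa^{2h+2}$, rounded up to an even integer. The error is then at most $\varepsilon(\kappa\sqrt h)^{-h}$.

Bernstein's inequality for the growth of a polynomial off an interval gives $|P(\zeta)|\le C(|\zeta|/2\Delta)^{r-h}$ for complex $|\zeta|\ge6\Delta$. By Cauchy's estimates the coefficients of $P$ are at most $C3^r$. For $t\ge6\Delta$ we get
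$$t^h|f(t)-P(t)|\le C(2\Delta)^h2^{-r}(t/\Delta)^r\le\varepsilon(t/\Delta)^r,$$
because $\Delta\le r^{3/2}$ and $r$ is large. Integrating against $\mu$, we obtain (7) with $\sum\gamma_jt^j=t^hP(t)$. ∎

We now fix a finite family $x=(x_i)$ in an algebra $M$ and a number $\sigma>0$ such that
$$\mathbb E\Big\|\sum g_ix_i\Big\|_p^p=1,\qquad\Big\|\sum\xi_ix_i\Big\|_p\le\sigma|\xi|\quad\text{for all scalars }\xi_i.\tag{8}$$
Let $Y=(y_1,\dots,y_k)$, where the $y_l=\sum_ig_{li}x_i$ are independent copies, and let $G_k$ be their span in $L_p(\Omega;L_p(M))$. For a coefficient tuple $a$ put
$$|||a|||=(\mathbb E\|a\cdot Y\|_p^p)^{1/p}.$$
Conditioning on $y_l$ shows that $[a]\le|||a|||$. The law of $Y$ is invariant under $U(k)$, and every contraction on $\ell_2^k$ is an average of unitaries. Hence $G_k$ is homogeneous Hilbertian. It will be our model.

The truncated moments of $a\cdot Y$ will always be taken relative to a product $D=\alpha\otimes\beta$. It is essential that $\beta$ does not depend on $a$.

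**Proposition 3.** *There is $\beta\ge0$ in $M$, with $\|\beta\|_p\le1$, such that for every coefficient tuple $a$ in an algebra $A$ with $|||a|||\le3$ there is $\alpha\ge0$ in $A$ with $\|\alpha\|_p\le1$ and*
$$\mathbb E\,m_j(a\cdot Y)\le(\kappa\sqrt j)^j\qquad(j\ge h).\tag{9}$$
*Here $1\le\kappa\le C$ if $p\ge2$ or if $M$ is commutative, and $1\le\kappa\le C(\log k)^3$ in all cases.*

**Proof.** The variable $z=a\cdot Y$ is the Gaussian sum associated with the family $a\otimes x=(a_l\otimes x_i)$. Note that $(a\otimes x)^R=a^R\otimes x^R$, and likewise for columns.

Let $p\ge2$ and $a\neq0$. Put
$$\alpha=\tfrac12\big((a^R/\|a^R\|_p)^2+(a^C/\|a^C\|_p)^2\big)^{1/2},$$
and define $\beta$ from $x$ in the same way. By the left side of (1), $\mathbb Ezz^*$ and $\mathbb Ez^*z$ are at most $CD^2$. By the right side,
$$\mathbb E\|Q_szQ_s\|_j^j\le(C\sqrt j)^j\tau(Q_sD^j).$$
Since $\int\tau(Q_sD^j)s^{p-j-1}ds=\tau(D^p)/(j-p)$, this gives (9).

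Let $p<2$. We first find a decomposition
$$a\otimes x=\sum_{\iota=1}^Tc_\iota\,b^\iota\otimes w^\iota,\qquad0\le c_\iota\le C,\quad T\le C\log k.\tag{10}$$
Each term will be either of row type, meaning $\|(b^\iota)^R\|_p,\|(w^\iota)^R\|_p\le1$, or of column type, defined similarly. The families $w^\iota$ and their types will not depend on $a$.

The norm dual to $K(t,\cdot)$ is $\max(\|b^R\|_{p'},t^{-1}\|b^C\|_{p'})$. Tensoring two norming functionals and using (2), we get
$$K(t,a)K(1/t,x)\le K(1,a\otimes x)\le C\qquad(t>0).\tag{11}$$
We now follow the proof of the fundamental lemma of real interpolation [BL]. Let $J=\lceil\log_2k\rceil$. For $|i|\le J$ choose a splitting of the tuple $a=a'(i)+a''(i)$ which attains $K(2^i,a)$. The row and column norms of a $k$-tuple differ by a factor at most $k$, so we can take $a'(-J)=0$ and $a''(J)=0$. For $-J\le i<J$, the tuples
$$b(i)=a'(i+1)-a'(i)=a''(i)-a''(i+1)$$
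add up to $a$ and satisfy
$$\|b(i)^R\|_p\le3K(2^i,a),\qquad\|b(i)^C\|_p\le2^{1-i}K(2^i,a).$$
Choose also $x=x'(i)+x''(i)$ attaining $K(2^{-i},x)$ within a factor 2. By (11),
$$\|b(i)^R\|_p\|x'(i)^R\|_p+\|b(i)^C\|_p\|x''(i)^C\|_p\le C.$$
After normalization, the terms $b(i)\otimes x'(i)$ and $b(i)\otimes x''(i)$ give (10). If $M$ is commutative, then $K(1,x)=\|x^R\|_p=\|x^C\|_p$, and (11) for $t=1$ already gives (10) with $T=2$.

Consider a term $b\otimes w$ of row type. Write $b_l=\alpha_0v_l$ with $\alpha_0=b^R$ and $\sum v_lv_l^*\le1$. Put $\alpha_1=(\sum v_l^*\alpha_0^pv_l)^{1/p}$, so that $\|\alpha_1\|_p\le\|\alpha_0\|_p\le1$. Define $\beta_0,\beta_1$ from $w$ in the same way, and let $D_i=\alpha_i\otimes\beta_i$. The Gaussian sum $z_\iota$ of this term has the form $D_0\zeta$, where
$$\mathbb E\zeta\zeta^*\le1,\qquad\mathbb E\zeta^*D_0^p\zeta=D_1^p.$$
For a term of column type we make the same construction with the adjoints. Now set
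$$\alpha=(2T)^{-1}\Big(\sum_\iota(\alpha_0^\iota)^2+(\alpha_1^\iota)^2\Big)^{1/2},$$
and define $\beta$ likewise. Then $\|\alpha\|_p,\|\beta\|_p\le1$, and $\beta$ does not depend on $a$.

With $\Theta=4T^2$ we have $D_i^2\le\Theta^2D^2$ for each term. By operator monotonicity, $D_1^p\le\Theta^pD^p$ and
$$\|D_0^{1-p/2}Q_sD_0^{1-p/2}\|=\|Q_sD_0^{2-p}Q_s\|\le(\Theta s)^{2-p}.$$
For a term of row type, the variable $V=Q_sz_\iota Q_s$ therefore satisfies
$$\mathbb EVV^*\le\Theta^2Q_sD^2\le\Theta^2s^{2-p}Q_sD^p,\qquad\mathbb EV^*V\le(\Theta s)^{2-p}Q_sD_1^pQ_s\le\Theta^2s^{2-p}Q_sD^p.$$
The same final bounds hold for column type. By (1), and since $j\ge4$,
$$\mathbb E\,m_j(z_\iota)\le(C\Theta\sqrt j)^j\int_0^\infty\tau(Q_sD^{pj/2})\,s^{p-1-pj/2}ds\le(C\Theta\sqrt j)^j\,\tau(D^p).$$
The triangle inequality for $(\mathbb E\,m_j)^{1/j}$ gives (9) with $\kappa=CT^3$. ∎

We fix this $\beta$ and this $\kappa$, and put $U=\lceil\log_2(8k^2\Gamma/\varepsilon)\rceil$. A pair $(a,\alpha)$ in a finite dimensional algebra with $\tau(1)=1$ will be called *admissible* if (9) holds and
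$$\|a_l\|_\infty\le\Gamma,\qquad\|\alpha\|_p\le4,\qquad\alpha=\sum_{u=0}^U2^ue_u,$$
where the $e_u$ are projections with sum 1.

We claim that for every coefficient tuple $a$ with $|||a|||=1$ there is an admissible pair $(\tilde a,\tilde\alpha)$ such that, for all tuples $y$ as in Proposition 1,
$$\big|\,\|\tilde a\cdot y\|_p-\|a\cdot y\|_p\big|\le\varepsilon\|a\cdot y\|_p+2\varepsilon[y]/k.\tag{12}$$
Indeed, take $a'$ from Proposition 1. Applying (4) in $L_p(\Omega;L_p(M))$ gives $|||a'|||\le3$, so Proposition 3 provides $\alpha$ for $a'$. Round $\max(\alpha,1)$ up to powers of 2 by functional calculus, obtaining $\alpha'$ with $\|\alpha'\|_p\le4$. Put
$$e=1_{[1,2^U]}(\alpha'),\qquad\tilde a_l=ea_l'e,\qquad\tilde\alpha=\min(\alpha',2^U).$$
Then $\|\tilde a_l-a'_l\|_p\le2\Gamma\tau(1-e)^{1/p}\le\varepsilon/k^2$, which gives (12). On the range of $e$ we have $\tilde\alpha\ge\alpha$, and these operators commute. So each truncation of $\tilde a\cdot Y$ is a compression of the corresponding truncation of $a'\cdot Y$, and (9) is inherited.

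**Proposition 4.** *Let $r\ge h$ be even, let $0<\delta<1$, and put $X=(kr)^r/\delta$. There is $C_1=C_1(p,\varepsilon)$ such that, if $\sigma\le X^{-C_1r}$, then with probability at least $3/4$*
$$|m_j(a\cdot Y)-\mathbb E\,m_j(a\cdot Y)|\le\delta\tag{13}$$
*simultaneously for all admissible pairs $(a,\alpha)$ and all even $j$ with $h\le j\le r$.*

**Proof.** Note that $\kappa,\Gamma,U\le k^C$. Let $\pi_s=1_{[0,s]}(\beta)$, so that $Q_s=\sum_ue_u\otimes\pi_{s/2^u}$. Expanding the trace, we find
$$m_j(a\cdot Y)=\sum_\omega\varphi_\omega(a,\alpha)\,\psi_\omega(Y).$$
Here $\omega=(u_1,l_1,\dots,u_j,l_j)$ and
$$\varphi_\omega=\tau(e_{u_1}a_{l_1}^*e_{u_2}a_{l_2}\cdots e_{u_j}a_{l_j}),\qquad\psi_\omega=\int_0^\infty\tau(\pi_{s/2^{u_1}}y_{l_1}^*\pi_{s/2^{u_2}}y_{l_2}\cdots\pi_{s/2^{u_j}}y_{l_j})\,s^{p-j-1}ds.$$
For all our $j$ together there are at most $X^C$ words $\omega$, and $|\varphi_\omega|\le X^C$. Since $\pi_{s/2^u}\le\pi_s$, Hölder's inequality gives
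$$|\psi_\omega|\le\sum_l\int_0^\infty\|\pi_sy_l\pi_s\|_j^j\,s^{p-j-1}ds.$$
Each integral has mean at most $(\kappa\sqrt j)^j$. This follows from Proposition 3 applied to a coordinate vector with $A=\mathbb C$, where necessarily $\alpha\le1$. Hence $\Psi=\sum_\omega|\psi_\omega|$ satisfies $\mathbb E\Psi\le X^C$. With probability at least $7/8$ we have $\Psi\le8\,\mathbb E\Psi$.

Let $\eta=\delta/(18+18\,\mathbb E\Psi)$. By a volume argument there is a set $\mathcal N$ of admissible pairs, with $\log|\mathcal N|\le X^C$, such that the numbers $\varphi_\omega$ of any admissible pair are all within $\eta$ of those of some member of $\mathcal N$. When $\Psi\le8\,\mathbb E\Psi$, passing to that member changes the left side of (13) by at most $\delta/2$. It remains to prove (13) on $\mathcal N$, with $\delta/2$ in place of $\delta$ and with probability at least $7/8$.

Fix a member of $\mathcal N$ and an exponent $j$. For a scalar matrix $\xi$ put $z(\xi)=\sum\xi_{li}a_l\otimes x_i$ and $F(\xi)=m_j(z(\xi))^{1/j}$. Let $|\xi|=1$. By (8) we have $\|z(\xi)\|_p\le\theta:=k\Gamma\sigma$, and $\theta\le1$ if $C_1$ is large. Conditioning on the component of $g$ along $\xi$ gives
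$$m_{2j}(z(\xi))\le\mathbb E\,m_{2j}(z(g))\le X^C.$$
Thus (6), with $\Lambda=\theta^{-1/2j}$, gives $m_j(z(\xi))\le X^C\theta^{1/2}$. So the seminorm $F$ has Lipschitz constant $\ell\le X^C\sigma^{1/2r}$.

By (3), $|(\mathbb EF^j)^{1/j}-\mathbb EF|\le C\sqrt j\,\ell$. By (3) again and a union bound, with probability at least $7/8$ we have
$$|F(g)-(\mathbb EF^j)^{1/j}|\le X^C\sigma^{1/2r}$$
for all members of $\mathcal N$ and all $j$. If $C_1$ is large the right side is at most 1. Since $(\mathbb EF^j)^{1/j}\le\kappa\sqrt j$, it follows that $|F(g)^j-\mathbb EF^j|\le X^C\sigma^{1/2r}$. This is at most $\delta/2$ for a suitable $C_1$. ∎

We can now state the main result.

**Theorem 5.** *Let $1\le p<\infty$ and $0<\varepsilon<1$. There is $C=C(p,\varepsilon)$ with the following property. Let $M$ be any von Neumann algebra, let $E\subset L_p(M)$ have dimension $n$, and let $k\ge2$. Then there are a $k$-dimensional subspace $F\subset E$ and a homogeneous Hilbertian operator space $H$ such that:*

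*(i) $d_{cb}(F,H)\le1+\varepsilon$, if $n\ge k^C$ and either $p\ge2$ or $M$ is commutative;*

*(ii) $d_{cb}(F,H)\le1+\varepsilon$, if $p<2$ and $n\ge\exp(C(\log k)^{61})$;*

*(iii) $d_{cb}(F,H)\le C(\log k)^{30}$, if $p<2$ and $n\ge k^C$.*

**Corollary 6.** *The same statements hold, with "quotient" in place of "subspace", for every $n$-dimensional quotient of $L_{p'}(M)$ when $1<p<\infty$. With $p=1$, they hold for every $n$-dimensional operator space quotient of a $C^*$-algebra.*

Proposition 1 alone has the following consequence. It contrasts with the theorem of Junge and Pisier [JP] that the set of all $k$-dimensional operator spaces is not even separable for $k\ge3$.

**Corollary 7.** *Fix $k$ and $p<\infty$. The $k$-dimensional subspaces of non-commutative $L_p$-spaces form a totally bounded set for $\log d_{cb}$. Moreover, there is $N=N(k,p,\varepsilon)$ such that every linear map $u$ from such a space into a non-commutative $L_p$-space satisfies*
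$$\|u\|_{cb}\le(1+\varepsilon)\|I_{S_p^N}\otimes u\|.$$

**Proof of Theorem 5.** As explained above, we may assume that $M$ has a finite trace and that $E\subset M$. The space $L_p(M)$ has cotype $q=\max(p,2)$, with a constant depending only on $p$ [PX]. We argue as in [FLM]. The Dvoretzky–Rogers lemma gives at least $n/2$ vectors $x_i\in E$ with $\|x_i\|\ge1/2$ and $\|\sum\xi_ix_i\|\le|\xi|$. By cotype, a multiple of this family satisfies (8) with $\sigma\le Cn^{-1/q}$. By (3), under each of our assumptions on $n$, we have $[Y]\le2$ with probability at least $3/4$.

To prove (i) and (ii), take $r$ and $\gamma_j$ from Proposition 2, for the $\kappa$ of Proposition 3. Let $\delta=\varepsilon/(1+\sum|\gamma_j|)$. Proposition 4 applies as soon as
$$\log n\ge Cr^2\log(kr).$$
In case (i) we have $r\le C$. In case (ii) we have $h=4$, so $r\le C\kappa^{10}\le C(\log k)^{30}$. In both cases the condition holds. Fix a value of $Y$ satisfying (13) and $[Y]\le2$.

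Let $|||a|||=1$ and take $(\tilde a,\tilde\alpha)$ as in (12). Put $S=\sum\gamma_j\,\mathbb E\,m_j(\tilde a\cdot Y)$. By (7), (9) and (13),
$$\big|\,\|\tilde a\cdot Y\|_p^p-S\big|\le6\varepsilon.$$
Taking expectations in (7) gives $\big|\,|||\tilde a|||^p-S\big|\le3\varepsilon$. So $\|\tilde a\cdot Y\|_p$ and $|||\tilde a|||$ differ by at most $(9\varepsilon)^{1/p}$. Now apply (12) twice, to the fixed value of $Y$ and to $Y$ as a tuple in $L_p(\Omega;L_p(M))$. We obtain
$$\big|\,\|a\cdot Y\|_p-1\big|\le\varepsilon\|a\cdot Y\|_p+7\varepsilon+(9\varepsilon)^{1/p}.$$
This holds for all coefficient tuples with $|||a|||=1$. For small $\varepsilon$, the span $F$ of the fixed vectors $y_1,\dots,y_k$ therefore has dimension $k$ and satisfies $d_{cb}(F,G_k)\le1+O(\varepsilon^{1/p})$, with an absolute implied constant. Since $\varepsilon$ is arbitrary, (i) and (ii) follow.

To prove (iii), take $\varepsilon=1/100$ and $r=2h=8$. Let $a,\tilde a$ be as before and put $z=\tilde a\cdot Y$, so that $\mathbb E\|z\|_p^p\ge1/2$. By (5) and Markov's inequality,
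$$\|z\|_p^p\le p\,t^{p-4}m_4(z)+2(4t)^p\qquad(t>0).\tag{14}$$
Choosing $t$ small and taking expectations gives $\mathbb E\,m_4(z)\ge c_0$, where $0<c_0<1$ depends only on $p$. If $n\ge k^C$, Proposition 4 applies with $\delta=c_0/2$. So there is a value of $Y$ with $[Y]\le2$ such that, for all $a$,
$$c_0/2\le m_4(z)\le C\kappa^4,\qquad m_8(z)\le C\kappa^8.$$
From (14) we get $\|z\|_p\le C\kappa^4$. From (6), with $j=4$ and $\Lambda$ a large multiple of $\kappa^2$, we get $\|z\|_p\ge c\kappa^{-6}$. For large $k$ the last term of (12) is less than half this lower bound, so $d_{cb}(F,G_k)\le C\kappa^{10}$. For bounded $k$, any $F$ will do with $H=OH_k$, by [P1]. ∎

**Proof of Corollary 6.** The dual of the given quotient is a subspace of a non-commutative $L_p$-space. Apply Theorem 5 to it and dualize. The dual of a homogeneous Hilbertian space is again homogeneous Hilbertian. ∎

**Proof of Corollary 7.** For $k$-tuples in algebras with $[a],[b]\le1$, put
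$$d(a,b)=\sup_{[y]\le1}\big|\,\|a\cdot y\|_p-\|b\cdot y\|_p\big|.$$
We first show that this class of tuples is totally bounded for $d$. Apply Proposition 1 with a small parameter $\varepsilon'$, once to $a$ and once to $y$. This gives $\|a\cdot y\|_p=\|a'\cdot y'\|_p+O(k\varepsilon')$, with $\|a'\cdot y'\|_\infty\le k\Gamma^2$ and normalized traces. By Weierstrass' theorem, $\|a'\cdot y'\|_p^p$ is uniformly approximated by a fixed bilinear expression in finitely many bounded $*$-moments of $a'$ and $y'$. A finite net in the moments of $a'$ thus gives a finite net for $d$.

By the reduction theorem, the resulting approximations extend to tuples in arbitrary non-commutative $L_p$-spaces. If $y$ is an Auerbach basis, then $[y]=1$ and $\|a\cdot y\|_p\ge[a]$. So two spaces whose Auerbach bases are $\delta$-close for $d$ are at $cb$-distance at most $(1+\delta)^2$. This proves the first assertion.

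For the second, take a finite $\delta$-net among the coefficient tuples, and let $N$ bound the sizes of their matrix blocks. Put $\lambda=\|I_{S_p^N}\otimes u\|$. If $[a]=1$ and $b$ is a point of the net with $d(a,b)\le\delta$, then
$$\|a\cdot u(y)\|_p\le\lambda(\|b\cdot y\|_p+\delta)\le\lambda(1+2\delta)\|a\cdot y\|_p.$$
It suffices to take $\delta=\varepsilon/2$. ∎

We end with two examples which show the limits of the theorem. Both use conjugate matrices as coefficients, an idea taken from [JP].

**1)** *For $p=\infty$, passing to subspaces gains nothing over [P1].* This is a finite dimensional counterpart of [OR]. Let $G_1,\dots,G_n$ be independent $N\times N$ matrices with independent complex Gaussian entries of variance $1/N$, and put $G(\xi)=\sum\xi_iG_i$. Haagerup and Thorbjørnsen [HT] showed that
$$\Big\|\sum a_l\otimes G_l\Big\|\le3\max(\|a^R\|,\|a^C\|)$$
with probability tending to 1 as $N\to\infty$, at a rate independent of the fixed $a_l\in M_N$.

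Keep $n$ fixed and take $N$ large. Using finite nets of vectors and of orthonormal systems in $\mathbb C^n$, we can choose the $G_i$ so that $\|G(\xi)\|\le3|\xi|$ and $N^{-1}\mathrm{tr}|G(\xi)|^2\ge|\xi|^2/2$ for all $\xi$, and so that every orthonormal system $f_1,\dots,f_{2d}$ satisfies
$$\Big\|\sum_1^d\overline{G(f_l)}\otimes G(f_{l+d})\Big\|\le10\sqrt d,\qquad\Big\|\sum_1^d\overline{G(f_l)}\otimes G(f_l)\Big\|\ge d/2.$$

Let $F$ be any subspace of $E=G(\mathbb C^n)\subset M_N$ of dimension $k\ge4$, and let $u$ be an isomorphism of $F$ onto a homogeneous Hilbertian space. The two Hilbertian norms $|\xi|$ and $\|uG(\xi)\|$ are proportional on a subspace of dimension at least $k/2$. Choose $f_1,\dots,f_{2d}$ there, with $d=\lfloor k/4\rfloor$. The map exchanging $G(f_l)$ and $G(f_{l+d})$ is conjugated by $u$ to an isometry, so its $cb$-norm is at most $\|u\|_{cb}\|u^{-1}\|_{cb}$. Hence
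$$\|u\|_{cb}\|u^{-1}\|_{cb}\ge\sqrt d/20,$$
which is of order $\sqrt k$.

**2)** *Milman's condition $k\le c\,\sigma^{-2}$ is not sufficient.* Let $2<p<\infty$, and let $y_1,\dots,y_k$ be Gaussian matrices as above, viewed in $L_p(M_N)$ with the normalized trace. Here $\sigma$ is of order $N^{-1/2-1/p}$, so their span is typically almost Euclidean when $k\ll N^{1+2/p}$. However,
$$\Big\|\sum\bar y_l\otimes y_l\Big\|_p\ge N^{-2/p}\Big\|\sum\bar y_l\otimes y_l\Big\|_\infty\ge c\,kN^{-2/p}.$$
On the other hand, by type 2, some choice of signs gives $\|\sum\pm\bar y_l\otimes y_l\|_p\le C\sqrt k$. So a change of signs has $cb$-norm at least $c\sqrt k\,N^{-2/p}$. The span is therefore far from homogeneous once $k\gg N^{4/p}$.

For $p>2$ a power of $n$ is the correct order of growth in Theorem 5, since uniformly Hilbertian subspaces of $\ell_p^n$ have dimension $O(n^{2/p})$ (see [FLM]). Our proof does not identify the best exponent. For $p<2$ and non-commutative $M$, it leaves open whether the distortion $1+\varepsilon$ of (ii) and the polynomial dimension of (iii) can be obtained together.
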